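\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\VMO}{VMO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{assumptionA}{Assumption A}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Weak compactness on \MakeLowercase{o}--O type spaces]{A category proof of the weak compactness criterion for \MakeLowercase{o}--O type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Perfekt proved that an operator on a ``little-$o$'' space $M_0$, such as $c_0$, $\VMO$ or the little Bloch space, is weakly compact exactly when it is controlled by a weaker reflexive norm, up to an arbitrarily small multiple of the $M_0$-norm. We give a short, self-contained proof. The construction of $c_0$-subspaces and the theory of basic sequences are replaced by a norm estimate for a sum of two vectors and one application of Baire's theorem. The proof needs neither the identification of the bidual of $M_0$ nor the approximation hypothesis behind it.
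\end{abstract}

\maketitle

\section{Introduction}
Fix a Banach space $Z$ and a pair $(M_0,M)$ of o--O type. Thus $M$ consists of the vectors of a reflexive space $X$ for which a certain family of seminorms stays bounded, and $M_0$ of those for which it also vanishes at infinity; see \eqref{eq:M} and \eqref{eq:M0}. This framework, due to Perfekt \cite{Perf13}, covers $(c_0,\ell^\infty)$, $(\VMO,\BMO)$, and the little and big Bloch and H\"older spaces. The purpose of this note is to give a simple proof of the main theorem of \cite{Perf15}.

\begin{mainthm}
For a bounded operator $T\colon M_0\to Z$, weak compactness is equivalent to the following condition: to every $\varepsilon>0$ there corresponds $N>0$ with
\[
\|Tx\|_Z\le N\|x\|_X+\varepsilon\|x\|_M,\qquad x\in M_0.
\]
\end{mainthm}

Earlier criteria of this form are due to Niculescu \cite{Nicu75} for $C(K)$-spaces, to Jarchow \cite{Jarc86} for $C^*$-algebras, and to Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{Lefe08} for subspaces of Orlicz spaces. The version for operators on $M$, also from \cite{Perf15}, is recovered in Corollary \ref{cor:main}.

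The substance of the theorem is that a weakly compact operator satisfies $\|Tx_n\|_Z\to0$ whenever $(x_n)$ is bounded in $M_0$ and $\|x_n\|_X\to0$. The proof in \cite{Perf15} runs parallel to one in \cite{Lefe08}. It constructs a subsequence and a sequence of truncations by induction, applies the Bessaga--Pe\l czy\'nski selection principle in the domain and again in the range, and ends with the Dunford--Pettis property of $c_0$. Related constructions of $c_0$-subspaces in spaces of vanishing mean oscillation appear in \cite{Leib86}, \cite{Lait13} and, recently, \cite{Tong26}. That route can be shortened, since only an upper $c_0$-estimate is needed. It then still consists of a gliding hump construction followed by the theorem that weakly compact operators on $c_0$ are compact, which is itself the case $M_0=c_0$ of the result to be proved.

Our proof uses neither step, and no subsequence is extracted. If $\|x_n\|_M\le1$ and $\|x_n\|_X\to0$, then a point of the open ball of radius $2$ in $M_0$ stays in the ball when $x_n$ is added to it, for large $n$ (Lemma \ref{lem:ball}). This forces $Tx_n\to0$ weakly. By Baire's theorem, the image of the ball has a nonempty relatively weakly open part of small diameter. If $Tx$ lies in that part, so does $Tx+Tx_n$ for large $n$, and hence $Tx_n$ is small. We also prove the converse implication directly. In \cite{Perf15} it is quoted from \cite{Lefe08}, where the argument goes through polars and a lemma of Grothendieck.

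The ingredients have classical sources. Lemma \ref{lem:ball} is the estimate underlying a single step of a gliding hump argument, and is a relative of property $(m_\infty)$ of Kalton and Werner \cite{Kalt95}. Covering a separable weakly compact set by small balls and applying Baire's theorem is the device of Namioka and Asplund \cite{Nami67}. Transferring smallness from one point of a ball to the origin is familiar from the category proof of the Vitali--Hahn--Saks theorem and from Orlicz's work on Saks spaces \cite{Orli50}. What we contribute is the observation that together these give Theorem \ref{thm:main} in a few lines; we have not seen this argument elsewhere.

Section \ref{sec:prelim} fixes the setting, Section \ref{sec:results} contains the proofs, and Section \ref{sec:examples} illustrates them on $c_0$ and $\VMO$.

\section{Definitions and preliminaries}\label{sec:prelim}
Let $X$ and $Y$ be real or complex Banach spaces, with $X$ reflexive. Let $\LL$ be a set of bounded operators from $X$ to $Y$, carrying a topology for which $L\mapsto Lx$ is continuous for each $x\in X$. Put
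\begin{equation}\label{eq:M}
M=\{x\in X:\|x\|_M<\infty\},\qquad \|x\|_M=\sup_{L\in\LL}\|Lx\|_Y,
\end{equation}
and
\begin{equation}\label{eq:M0}
M_0=\{x\in M:\|Lx\|_Y\to0\text{ as }L\to\infty\}.
\end{equation}
The condition in \eqref{eq:M0} means that for each $\delta>0$ we have $\|Lx\|_Y\le\delta$ for all $L$ outside some compact subset of $\LL$. We assume that $\|\cdot\|_M$ is a norm on $M$ and that the inclusion $M\subset X$ is continuous. An operator is weakly compact if it maps bounded sets into weakly compact sets.

Theorem \ref{thm:main} requires no other hypotheses. Besides the weak compactness of balls in $X$, its proof uses three textbook facts: the Banach--Steinhaus theorem; Mazur's theorem that closed convex sets are weakly closed; and Baire's theorem, by which a countable closed cover of a nonempty compact Hausdorff space has a member with nonempty interior.

In \cite{Perf15} the following is assumed as well. We need it only for Corollary \ref{cor:main}, whose statement refers to a weak$^*$ topology on $M$.

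\begin{assumptionA}
The space $X$ is separable, $M$ is dense in $X$, and $\LL$ is Hausdorff, locally compact and $\sigma$-compact. Moreover, each element of $M$ is the weak limit in $X$ of a bounded sequence in $M_0$.
\end{assumptionA}

\begin{theorem}[\cite{Perf13}]\label{thm:bidual}
Under Assumption A, the restriction map $J\colon X^*\to M_0^*$ has dense range, and $J^*$ is an isomorphism from $M_0^{**}$ onto $M$ which fixes every element of $M_0$.
\end{theorem}

The weak$^*$ topology of $M$ is the one transported by $J^*$. Since $J$ has dense range, it agrees on bounded subsets of $M$ with the weak topology of $X$.

\section{Results and Proofs}\label{sec:results}
The little-$o$ condition enters only through the following lemma.

\begin{lemma}\label{lem:ball}
Let $\|x_n\|_M\le1$ and $\|x_n\|_X\to0$. If $x\in M_0$ and $\|x\|_M<2$, then $\|x+x_n\|_M<2$ for all large $n$.
\end{lemma}
\begin{proof}
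Choose a compact set $\KK\subset\LL$ outside which $\|Lx\|_Y\le1/2$. The operators in $\KK$ are pointwise bounded, by compactness, so their norms are at most some constant $c$, by the Banach--Steinhaus theorem. Considering $L\in\KK$ and $L\notin\KK$ separately, we get
\[
\|x+x_n\|_M\le\max\bigl(\|x\|_M+c\|x_n\|_X,\ 3/2\bigr),
\]
which is less than $2$ for large $n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Z$ be a Banach space. For a bounded operator $T\colon M_0\to Z$, weak compactness is equivalent to the following condition: to every $\varepsilon>0$ there corresponds $N>0$ with
\begin{equation}\label{eq:main}
\|Tx\|_Z\le N\|x\|_X+\varepsilon\|x\|_M,\qquad x\in M_0.
\end{equation}
\end{theorem}
\begin{proof}
Suppose that $T$ is weakly compact but that the condition fails for some $\varepsilon>0$. Then there are $x_n\in M_0$ with
\[
\|x_n\|_M=1,\qquad \|Tx_n\|_Z>n\|x_n\|_X+\varepsilon.
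\]
In particular $\|x_n\|_X\le\|T\|/n\to0$. Let $B$ be the open ball $\|x\|_M<2$ of $\lspan\{x_1,x_2,\dots\}$. By Lemma \ref{lem:ball},
\begin{equation}\label{eq:ball}
x\in B\quad\Longrightarrow\quad x+x_n\in B\ \text{ for all large }n.
\end{equation}

It follows that $Tx_n\to0$ weakly. Indeed, if $z^*\in Z^*$ and $\ell=\re(z^*\circ T)$, then \eqref{eq:ball} gives
\[
\ell(x)+\varlimsup_n\ell(x_n)\le\sup_B\ell<\infty,\qquad x\in B.
\]
Taking the supremum over $x$ yields $\varlimsup_n\ell(x_n)\le0$. The same applies to $-z^*$, so $\ell(x_n)\to0$.

Let $K$ be the norm closure of $T(B)$. It is closed and convex, hence weakly compact by the hypothesis on $T$. It is also norm separable, so it is covered by countably many closed balls of radius $\varepsilon/2$. These balls are weakly closed. By Baire's theorem, one of them contains a nonempty relatively weakly open subset $U$ of $K$.

As $T(B)$ is dense in $K$, we can pick $x\in B$ with $Tx\in U$. The points $Tx+Tx_n$ tend weakly to $Tx$, and by \eqref{eq:ball} they eventually lie in $K$. Hence they eventually lie in $U$, and then $\|Tx_n\|_Z\le\operatorname{diam}U\le\varepsilon$. This contradicts the choice of $x_n$.

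Conversely, suppose that the condition holds. Let $D$ be the unit ball of $M_0$ and $C$ its closure in $X$. Since $X$ is reflexive, the bounded closed convex set $C$ is weakly compact. By \eqref{eq:main},
\[
\|Tx-Ty\|_Z\le N\|x-y\|_X+2\varepsilon,\qquad x,y\in D.
\]
Thus $T|_D$ is uniformly continuous for the $X$-norm, and extends to a continuous affine map $S\colon C\to Z$. The preimage under $S$ of a closed half-space is closed and convex, hence weakly closed, so $S$ is continuous for the weak topologies. Therefore $S(C)$ is weakly compact, and it contains $T(D)$.
\end{proof}

The proof applies unchanged to an operator defined on any closed subspace of $M_0$. The passage to $M$ is by weak$^*$ approximation, as in \cite{Lefe08} and \cite{Perf15}.

\begin{corollary}\label{cor:main}
Suppose that Assumption A holds, and let $T\colon M\to Z$ be bounded and weak$^*$-weak continuous. Then $T$ is weakly compact, and to every $\varepsilon>0$ there corresponds $N>0$ such that the inequality in \eqref{eq:main} holds for all $x\in M$.
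\end{corollary}
\begin{proof}
Weak compactness follows from the Banach--Alaoglu theorem. Let $c$ be the norm of $(J^*)^{-1}\colon M\to M_0^{**}$. Apply Theorem \ref{thm:main} to $T|_{M_0}$, with $\varepsilon/c$ in place of $\varepsilon$, to obtain $N$.

Given $x\in M$, Goldstine's theorem places $x$ in the weak$^*$ closure of the convex set $\{y\in M_0:\|y\|_M\le c\|x\|_M\}$. By Mazur's theorem in $X$, this set contains a sequence with $\|x_n-x\|_X\to0$. Then $x_n\to x$ weak$^*$, so $Tx_n\to Tx$ weakly, and
\[
\|Tx\|_Z\le\varliminf_n\|Tx_n\|_Z\le N\|x\|_X+\varepsilon\|x\|_M.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}
The first example shows that the fact about $c_0$ on which the earlier proof ends is now obtained as a consequence.

\begin{example}
Let $X$ be the sequence space with $\|x\|_X^2=\sum_{k\ge1}2^{-k}|x(k)|^2$, and let $\LL$ be the discrete set of coordinate functionals. Then $M=\ell^\infty$ and $M_0=c_0$. If $P_m$ is the projection onto the first $m$ coordinates, then $\|x-P_mx\|_X\le2^{-m/2}\|x\|_\infty$. For a weakly compact operator $T\colon c_0\to Z$, inequality \eqref{eq:main} therefore gives
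\[
\|T-TP_m\|\le2^{-m/2}N+\varepsilon.
\]
Hence $TP_m\to T$ in norm, and $T$ is compact.

The continuity hypothesis in Corollary \ref{cor:main} cannot be replaced by weak compactness. A Banach limit on $\ell^\infty$ has rank one, but it takes the value $1$ on the indicators of the sets $\{k:k>m\}$, whose $X$-norms tend to zero.
\end{example}

\begin{example}
Following \cite{Perf13}, take $X=L^2(\mathbb T)/\mathbb C$ and $Y=L^1(\mathbb T)$. For each arc $I\subset\mathbb T$ let $L_If=|I|^{-1}\chi_I(f-f_I)$, where $f_I$ is the mean of $f$ on $I$. With the natural topology on arcs, $L_I\to\infty$ means $|I|\to0$, so that $M=\BMO$ and $M_0=\VMO$.

Here Lemma \ref{lem:ball} expresses a separation of scales. A fixed $f\in\VMO$ has small mean oscillation on short arcs. A sequence with $\|f_n\|_X\to0$ eventually has small mean oscillation on all other arcs, since $\|L_If_n\|_Y\le|I|^{-1/2}\|f_n\|_X$. This is all that the proof needs to know about $\VMO$. It shows that a weakly compact operator on $\VMO$, or on its analytic subspace, maps every $\BMO$-bounded, $L^2$-null sequence in its domain to a norm null sequence. This is the property through which the criterion is applied to composition and Volterra operators in \cite{Perf15}.
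\end{example}

\begin{thebibliography}{99}

\bibitem{Jarc86}
H. Jarchow, \emph{On weakly compact operators on $C^*$-algebras}, Math. Ann. \textbf{273} (1986), 341--343.

\bibitem{Kalt95}
N. J. Kalton and D. Werner, \emph{Property $(M)$, $M$-ideals, and almost isometric structure of Banach spaces}, J. Reine Angew. Math. \textbf{461} (1995), 137--178.

\bibitem{Lait13}
J. Laitila, P. J. Nieminen, E. Saksman and H.-O. Tylli, \emph{Compact and weakly compact composition operators on BMOA}, Complex Anal. Oper. Theory \textbf{7} (2013), 163--181.

\bibitem{Lefe08}
P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'iguez-Piazza, \emph{A criterion of weak compactness for operators on subspaces of Orlicz spaces}, J. Funct. Spaces Appl. \textbf{6} (2008), 277--292; arXiv:0806.4204.

\bibitem{Leib86}
M. V. Le\u{\i}bov, \emph{Subspaces of the VMO space}, Teor. Funktsi\u{\i} Funktsional. Anal. i Prilozhen. \textbf{46} (1986), 51--54.

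\bibitem{Nami67}
I. Namioka and E. Asplund, \emph{A geometric proof of Ryll-Nardzewski's fixed point theorem}, Bull. Amer. Math. Soc. \textbf{73} (1967), 443--445.

\bibitem{Nicu75}
C. Niculescu, \emph{Absolute continuity and weak compactness}, Bull. Amer. Math. Soc. \textbf{81} (1975), 1064--1066.

\bibitem{Orli50}
W. Orlicz, \emph{Linear operations in Saks spaces (I)}, Studia Math. \textbf{11} (1950), 237--272.

\bibitem{Perf13}
K.-M. Perfekt, \emph{Duality and distance formulas in spaces defined by means of oscillation}, Ark. Mat. \textbf{51} (2013), 345--361; arXiv:1110.6766.

\bibitem{Perf15}
K.-M. Perfekt, \emph{Weak compactness of operators acting on o--O type spaces}, Bull. Lond. Math. Soc. \textbf{47} (2015), 677--685; arXiv:1405.0502.

\bibitem{Tong26}
C. Tong, M. Wang and Z. Yuan, \emph{Volterra operators on the BMOA space of Dirichlet series}, preprint (2026), arXiv:2610.21873.

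\end{thebibliography}

\end{document}
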